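\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stress concentration]{A short proof of stress concentration in nonlinear perfect conductivity problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gradient blow-up, Finsler $p$-Laplacian, perfect conductor}
\subjclass{Primary: 35J25, 35B44, 35B50; Secondary: 35J62, 49J45.}

\begin{abstract}
We give a short proof of the theorem of Ciraolo and Sciammetta on the blow-up of the gradient between two perfectly conducting Wulff shapes in a medium governed by the Finsler $p$-Laplacian in $\R^N$. The proof uses only the comparison principle, convexity and one explicit test function. It gives the exact leading term for every $p>1$, including the correction to the constant which is necessary when $p<(N+1)/2$.
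\end{abstract}

\maketitle

\section{Introduction}

In a composite material, the field in the thin layer between two nearby inclusions can be much larger than the applied one. The mathematical study of this effect was prompted by the computations of Babu\v{s}ka et al.\ \cite{BASL}. For finite positive conductivities the gradient of the potential is bounded independently of the distance $\delta$ between the inclusions \cite{LV}. For perfect conductors in a linear medium it generically grows like $\delta^{-1/2}$ if $N=2$, like $(\delta|\ln\delta|)^{-1}$ if $N=3$, and like $\delta^{-1}$ if $N\ge4$; see \cite{AKL,BLY}.

Gorb and Novikov \cite{GN} considered media described by the $p$-Laplacian. Ciraolo and Sciammetta treated anisotropic media, for $p=2$ in \cite{CS1} and for $1<p\le N$ in \cite{CS}. The purpose of this paper is to give a simpler proof of the main result of \cite{CS}.

Let $N\geq 2$ and $1<p<\infty$. Let $H\in C^2(\R^N\setminus\{0\})$ be a norm such that $\nabla^2H^2$ is positive definite, and let $H_0$ be its dual norm. We set
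$$
F(\xi)=\tfrac1pH(\xi)^p,\qquad A=\nabla F=H^{p-1}\nabla H,\qquad \Delta_p^Hu=\operatorname{div}A(\nabla u).
$$
Let $\Omega\subset\R^N$ be a bounded $C^{1,\alpha}$ domain and let $\varphi\in C^{1,\alpha}(\partial\Omega)$. (Some smoothness of these data is implicit in \cite{CS}, since the gradient is estimated up to $\partial\Omega$.) Let $\hat P=(0,\dots,0,t_0)$, with $t_0>0$ and $H_0(\hat P)=1$. The Wulff shapes
$$
D_0^1=\{H_0(x-R_1\hat P)<R_1\},\qquad D_0^2=\{H_0(x+R_2\hat P)<R_2\}
$$
touch only at the origin, and we assume that their closures lie in $\Omega$. We separate them along the $x_N$-axis by setting
$$
D_\delta^1=D_0^1+z_\delta+\delta\hat P,\qquad D_\delta^2=D_0^2+z_\delta,\qquad \Omega_\delta=\Omega\setminus\overline{D_\delta^1\cup D_\delta^2},
$$
where $z_\delta$ is any point of that axis with $z_\delta\to z_0=0$ as $\delta\to0$. The $H_0$-distance between the inclusions is $\delta$. For small $\delta$, their $H_0$-distance from $\partial\Omega$ is at least a fixed $K>0$. The perfect conductivity problem is
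\begin{equation}\label{pb}
\begin{cases}
\Delta_p^Hu_\delta=0&\text{in }\Omega_\delta,\\
u_\delta\text{ is constant}&\text{on each }\overline{D_\delta^i},\\
\int_{\partial D_\delta^i}A(\nabla u_\delta)\cdot\nu\,d\mathcal H^{N-1}=0&i=1,2,\\
u_\delta=\varphi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outward normal to $D^i_\delta$.

We work with the variational form of \eqref{pb}. For $\delta\ge0$, let $\Ad_\delta$ be the set of $f\in W^{1,p}(\Omega)$ which have trace $\varphi$ and are constant on each $D^i_\delta$. We write
$$
\EE(f)=\int_\Omega F(\nabla f)\,dx,\qquad [f]=f|_{D_\delta^1}-f|_{D_\delta^2}.
$$
Let $u_\delta$ be the minimizer of $\EE$ in $\Ad_\delta$, which for $\delta>0$ is the solution of \eqref{pb}. Let $v_\delta$ be the minimizer of $\EE$ in $\{f\in\Ad_\delta:[f]=0\}$. Thus $v_0$ has a common value on the two touching inclusions and zero total flux through them; it is the function called $u_0$ in \cite{CS}. We shall see that its gradient is bounded, and we set
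\begin{equation}\label{R0}
\RR_0=\int_{\partial D_0^1}A(\nabla v_0)\cdot\nu\,d\mathcal H^{N-1}.
\end{equation}
Finally, let $\QQ=(\partial^2_{ij}H_0(\hat P))_{i,j\le N-1}$ and
$$
\gamma_{N,p}=\int_{\R^{N-1}}\frac{dy}{(1+|y|^2)^{p-1}}\quad\text{if }p>\tfrac{N+1}2,\qquad
\gamma_{N,p}=\tfrac12|\mathbb S^{N-2}|\quad\text{if }p=\tfrac{N+1}2 .
$$

\begin{theorem}\label{main}
As $\delta\to0^+$ we have
\begin{equation}\label{asym}
\|H(\nabla u_\delta)\|^{p-1}_{L^\infty(\Omega_\delta)}=C_*\Phi_N(\delta)+o(\Phi_N(\delta)),
\end{equation}
where
$$
\Phi_N(\delta)=\begin{cases}
\delta^{-\frac{N-1}2}&p>\frac{N+1}2,\\
\delta^{1-p}|\ln\delta|^{-1}&p=\frac{N+1}2,\\
\delta^{1-p}&p<\frac{N+1}2,
\end{cases}
$$
and
\begin{equation}\label{Cstar}
C_*=\begin{cases}
\left(\dfrac{R_1+R_2}{2R_1R_2}\right)^{\frac{N-1}2}\dfrac{\sqrt{\det\QQ}}{t_0\,\gamma_{N,p}}\,|\RR_0|&p\ge\frac{N+1}2,\\[3mm]
|[u_0]|^{p-1}&p<\frac{N+1}2.
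\end{cases}
\end{equation}
In all cases, $C_*=0$ if and only if $\RR_0=0$.
\end{theorem}

Formula \eqref{asym} contains the two-sided estimate of \cite[Theorem 1.1]{CS}, with factors $1\pm\tau$, for every $\tau>0$. The constant needs a comment. In \cite{CS} it is given, for all $1<p\le N$, as $(\frac{R_1+R_2}{2R_1R_2})^{(N-1)/2}\RR_0$ times a factor independent of $\Omega$, $\varphi$ and the radii. For $p\ge(N+1)/2$, \eqref{Cstar} has this form up to the sign of $\RR_0$, and makes the factor explicit. For $p<(N+1)/2$ that form is false, as we show in Remark \ref{scaling}. The last assertion of Theorem \ref{main} says that it becomes true when the factor is allowed to depend on all the data.

The statement of Theorem \ref{main} is not new. Dong, Yang and Zhu \cite{DYZ} observed that the limit problem changes at $p=(N+1)/2$, and found the leading term of the gradient in the Euclidean case. H.~Li, P.~Li and Zhang \cite{LLZ} recently obtained a pointwise expansion in the anisotropic case, for general convex inclusions, which yields \eqref{asym} and \eqref{Cstar} (see Corollaries 1.2 and 1.6 there). These works determine $[u_\delta]$ from a balance of fluxes, so they need the pointwise behaviour of $\nabla u_\delta$ in the neck between the inclusions. In \cite{CS} this comes from barriers at each point of the neck, complemented by a Bochner formula and a $P$-function. In \cite{DYZ} it comes from mean oscillation estimates. In \cite{LLZ} it comes from barriers and rescaled $C^{1,\alpha}$ estimates, and the expansion is completed by linearization and an energy iteration.

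Our proof does not need this pointwise description, and does not provide it. It has two steps. First, one radial barrier for each inclusion and a translation argument give
$$
\|H(\nabla u_\delta)\|_{L^\infty}=|[u_\delta]|/\delta+O(1),\qquad \|H(\nabla v_\delta)\|_{L^\infty}=O(1).
$$
Second, we expand the energy around $v_\delta$. Since $\nabla v_\delta$ is bounded, convexity alone reduces the computation of $[u_\delta]$, for $p\geq (N+1)/2$, to the minimization of $\frac\kappa p|\sigma|^p-\RR_0\sigma$ over $\sigma\in\R$, with $\kappa$ explicit.

Several ingredients are borrowed. The translation argument is that of the classical Haar--Rad\'o theorem (see \cite{MT}). Radial barriers and the flux $\RR_0$ are used in \cite{GN,CS}, and our barriers at $\partial\Omega$ are those of \cite{CS}. Estimating the energy of a neck along parallel segments goes back to Keller \cite{Ke}. Convergence of the minimizers is also proved in \cite{DYZ,LLZ}. The closest precedent for the second step is due to Gorb \cite{Go}, who expanded the quadratic energy around $v_\delta$ in the linear case and suggested, without a proof, an extension to the $p$-Laplacian. What we add is the global form of the barrier argument, and the observation that the elementary inequality \eqref{large} below, used on a shrinking neck, can replace linearity.

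In Section \ref{s2} we collect some standard facts. Section \ref{s3} contains the first step. In Section \ref{s4} we describe the neck and pass to the limit in the fluxes, and in Section \ref{s5} we complete the proof of Theorem \ref{main}.

\section{Preliminaries}\label{s2}

Throughout, $\delta$ is small, and $c,C$ denote positive constants independent of $\delta$ and of the width $w$ of the neck.

\subsection{Norms and convexity}
The maps $\nabla(H^2/2)$ and $\nabla(H_0^2/2)$ are inverse to each other. Hence $H_0\in C^2(\R^N\setminus\{0\})$, the matrix $\nabla^2H_0^2$ is positive definite, and
\begin{equation}\label{dual}
H(\nabla H_0(x))=1,\qquad A(\nabla H_0(x))=\frac{x}{H_0(x)}\qquad(x\neq0).
\end{equation}
By homogeneity, $\nabla H_0(\hat P)\cdot\hat P=1$ and $\nabla^2H_0(\hat P)\hat P=0$. The kernel of $\nabla^2H_0(\hat P)$ is exactly $\R\hat P$, so $\QQ$ is positive definite. We denote by $c^i_\delta$ the center of $D^i_\delta$ and by
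$$
d_i(x)=\big(H_0(x-c_\delta^i)-R_i\big)_+
$$
the $H_0$-distance of $x$ from $D^i_\delta$.

The function $F$ is $C^1$ and strictly convex. Thus the remainder
$$
G(\xi,\eta)=F(\xi+\eta)-F(\xi)-A(\xi)\cdot\eta
$$
is nonnegative and convex in $\eta$, and vanishes only for $\eta=0$. Let $\xi$ range in a fixed bounded set. Since $F\in C^1$, we have, uniformly in $\xi$,
\begin{equation}\label{small}
G(\xi,\eta)=o(|\eta|)\qquad\text{as }\eta\to0 .
\end{equation}
Since $p>1$, we also have $G(\xi,\eta)/F(\eta)\to1$ uniformly as $|\eta|\to\infty$. So for every $\tau\in(0,1)$ there is $C_\tau$ such that
\begin{equation}\label{large}
(1-\tau)F(\eta)-C_\tau\le G(\xi,\eta)\le(1+\tau)F(\eta)+C_\tau\qquad\text{for all }\eta\in\R^N.
\end{equation}

\subsection{Existence, comparison and regularity}
The minimizers $u_\delta$ and $v_\delta$ exist and are unique, by the direct method and strict convexity. They are weak solutions of $\Delta_p^Hu=0$ in $\Omega_\delta$. Let $M=\max|\varphi|$. Truncation at $\pm M$ preserves the constraints and does not increase $\EE$, so
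$$
|u_\delta|\le M,\qquad |v_\delta|\le M .
$$

The comparison principle holds in any bounded open set $U$: if two weak solutions $u,v\in C(\overline U)$ satisfy $u\le v$ on $\partial U$, then $u\le v$ in $U$. Indeed, it suffices to test both equations with $(u-v-t)_+$, $t>0$, and to use the strict monotonicity of $A$.

We quote one regularity result \cite{Li}, which applies because the eigenvalues of $\nabla A(\xi)$ are comparable to $|\xi|^{p-2}$. A bounded weak solution of $\Delta_p^Hu=0$ is of class $C^1$ in the interior, and up to any $C^{1,\alpha}$ portion of the boundary on which its trace is $C^{1,\alpha}$. We use this only qualitatively. It gives $u_\delta,v_\delta\in C^1(\overline{\Omega_\delta})$ for $\delta>0$, and $v_0\in C^1(\overline{\Omega_0}\setminus\{0\})$. For $\delta>0$, integration by parts shows that \eqref{pb} is the Euler--Lagrange equation of $\EE$ in $\Ad_\delta$. By convexity, $u_\delta$ is its only solution.

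\section{A maximum principle for the gradient}\label{s3}

In this section we reduce the estimate of the gradient to that of the difference of potential.

\begin{proposition}\label{lip}
Let $\delta>0$ and let $u$ be either $u_\delta$ or $v_\delta$. Then
$$
\frac{|[u]|}\delta\le\|H(\nabla u)\|_{L^\infty(\Omega_\delta)}\le\frac{|[u]|}\delta+C .
$$
In particular, $\nabla v_\delta$ is bounded in $\Omega$ independently of $\delta$.
\end{proposition}

\begin{proof}
The first inequality follows by integrating $|\nabla u\cdot\hat P|\le H(\nabla u)$ along the segment from $z_\delta$ to $z_\delta+\delta\hat P$. For the second, let $L=|[u]|/\delta+C$. We claim that, if $C$ is large enough,
\begin{equation}\label{bdry}
|u(x)-u(\bar x)|\le L\,H_0(x-\bar x)\qquad\text{for }x\in\overline{\Omega_\delta},\ \bar x\in\partial\Omega_\delta .
\end{equation}

Let $\bar x\in\partial D^i_\delta$, and set
$$
\psi(r)=\int_0^r(1+t/R_i)^{-\frac{N-1}{p-1}}\,dt\le r .
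$$
By \eqref{dual}, in $\Omega_\delta$ we have $A(\nabla\psi(d_i))=R_i^{N-1}(x-c^i_\delta)/H_0(x-c^i_\delta)^N$, and this field is divergence free. Since $1/\psi(\delta)\le1/\delta+O(1)$ and $|[u]|\le2M$, for large $C$ we have $L\psi(\delta)\ge|[u]|$ and $L\psi(K)\ge2M$. Now $d_i\ge\delta$ on the other inclusion and $d_i\ge K$ on $\partial\Omega$. Hence $|u-u(\bar x)|\le L\psi(d_i)$ on the whole of $\partial\Omega_\delta$, and by comparison in $\Omega_\delta$. As $\psi(d_i(x))\le d_i(x)\le H_0(x-\bar x)$, we get \eqref{bdry}.

Let $\bar x\in\partial\Omega$. Fix a smooth open set $\Omega'\Subset\Omega$ containing the closures of the inclusions for all small $\delta$. Let $b^\pm$ solve $\Delta^H_pb^\pm=0$ in $\Omega\setminus\overline{\Omega'}$, with $b^\pm=\varphi$ on $\partial\Omega$ and $b^\pm=\pm M$ on $\overline{\Omega'}$. These functions are Lipschitz in $\overline\Omega$ and do not depend on $\delta$. By comparison $b^-\le u\le b^+$, with equality at $\bar x$. This proves \eqref{bdry}.

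Now let $h\in\R^N$. Both $u(\cdot+h)$ and $u+LH_0(h)$ are solutions in $U=\Omega_\delta\cap(\Omega_\delta-h)$. If $x\in\partial U$, then $x$ and $x+h$ lie in $\overline{\Omega_\delta}$, and one of them lies on $\partial\Omega_\delta$. So \eqref{bdry} gives $u(x+h)\le u(x)+LH_0(h)$ on $\partial U$, and by comparison in $U$. Replacing $h$ with $th$ and letting $t\to0^+$, we find $\nabla u\cdot h\le LH_0(h)$ in $\Omega_\delta$ for every $h$. This means that $H(\nabla u)\le L$.
\end{proof}

\section{The neck and the limit of the flux}\label{s4}

We fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{D_0^1\cup D_0^2}$. We begin with the convergence of the minimizers.

\begin{lemma}\label{conv}
As $\delta\to0$ we have $[u_\delta]\to[u_0]$, and $\nabla v_\delta\to\nabla v_0$ in measure. In particular, $\nabla v_0$ is bounded.
\end{lemma}

\begin{proof}
Let $\lambda=1+\delta/R_1$, so that $D^i_\delta\subset z_\delta+\lambda D_0^i$ for $i=1,2$. For $f\in\Ad_0$, the function
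$$
f_\delta(x)=\chi(x)f\Big(\frac{x-z_\delta}\lambda\Big)+(1-\chi(x))f(x)
$$
belongs to $\Ad_\delta$, satisfies $[f_\delta]=[f]$, and tends to $f$ in $W^{1,p}(\Omega)$. Taking $f=u_0$ we get $\limsup\EE(u_\delta)\le\EE(u_0)$. So $u_\delta$ is bounded in $W^{1,p}(\Omega)$. Its weak limit points belong to $\Ad_0$, because each compact subset of $D_0^i$ lies in $D^i_\delta$ for small $\delta$. By lower semicontinuity and uniqueness, $u_\delta\rightharpoonup u_0$ and $\EE(u_\delta)\to\EE(u_0)$. Averaging over a fixed small ball in each inclusion gives $[u_\delta]\to[u_0]$.

In the same way, $v_\delta\rightharpoonup v_0$ and $\EE(v_\delta)\to\EE(v_0)$. Therefore
$$
\int_\Omega G(\nabla v_0,\nabla v_\delta-\nabla v_0)=\EE(v_\delta)-\EE(v_0)-\int_\Omega A(\nabla v_0)\cdot\nabla(v_\delta-v_0)\to0 .
$$
Every sequence $\delta\to0$ thus has a subsequence along which the integrand on the left tends to $0$ a.e. Since $G(\xi,\cdot)$ is convex and positive away from $0$, along that subsequence $\nabla v_\delta\to\nabla v_0$ a.e. The last assertion follows from Proposition \ref{lip}.
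\end{proof}

Next we describe the neck. Let $\mu=\frac{R_1+R_2}{2R_1R_2}$. For $x=(x',x_N)$ we use the affine coordinates
$$
y=(\mu\QQ)^{1/2}x'\in\R^{N-1},\qquad s=\nabla H_0(\hat P)\cdot(x-z_\delta)\in\R .
$$
In these coordinates $\partial_s=\hat P\cdot\nabla$ and
$$
dx=J\,dy\,ds,\qquad J=t_0\,\mu^{-\frac{N-1}2}(\det\QQ)^{-\frac12}.
$$
Let $s_0=\frac12\min(R_1,R_2)$. If $w_0$ is small and $|y|<w_0$, the segment $\{y\}\times[-s_0,s_0]$ lies in $\Omega$, starts in $D^2_\delta$ and ends in $D^1_\delta$. By convexity, it meets $\Omega_\delta$ in an interval $I_y$ joining the two inclusions. We denote by $\ell(y)$ the length of $I_y$ in the variable $s$. For $w\le w_0$, the \emph{neck} of width $w$ is
$$
\NN_\delta(w)=\bigcup_{|y|<w}I_y .
$$
Our test function is
$$
\zeta_\delta=\chi\,\frac{d_2}{d_1+d_2}.
$$
It equals $1$ on $D^1_\delta$ and $0$ on $D^2_\delta$. It is Lipschitz if $\delta>0$, and locally Lipschitz away from the origin if $\delta=0$.

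\begin{lemma}\label{neck}
As $(y,\delta)\to0$, with $\delta\ge0$, we have
\begin{equation}\label{gap}
\ell(y)=(1+o(1))(\delta+|y|^2),\qquad H(\nabla\zeta_\delta)\le\frac{1+o(1)}{\delta+|y|^2}\quad\text{on }I_y .
\end{equation}
Moreover, if $w_0$ is small enough and $0<w\le w_0$, then
\begin{equation}\label{zeta}
\int_{\NN_\delta(w)}|\nabla\zeta_\delta|\le Cw^{N-1},\qquad |\nabla\zeta_\delta|\le\frac C{w^2}\quad\text{a.e. in }\Omega\setminus\NN_\delta(w).
\end{equation}
\end{lemma}

\begin{proof}
Write $x-z_\delta=s\hat P+\theta$. Then $\nabla H_0(\hat P)\cdot\theta=0$, $|\theta|\le C|y|$ and $\nabla^2H_0(\hat P)\theta\cdot\theta=\QQ x'\cdot x'=|y|^2/\mu$. Taylor's formula at $\hat P$ and homogeneity give, uniformly for $|s|\le s_0$,
\begin{align*}
H_0(x-c^1_\delta)-R_1&=\delta-s+\frac{|y|^2}{2\mu(R_1+\delta-s)}+o(|y|^2),\\
H_0(x-c^2_\delta)-R_2&=s+\frac{|y|^2}{2\mu(R_2+s)}+o(|y|^2).
\end{align*}
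On $\overline{I_y}$ both quantities are nonnegative. Hence $|s|\le\delta+C|y|^2$ there, and the denominators may be replaced by $2\mu R_1$ and $2\mu R_2$. Notice that $\frac1{2\mu R_1}+\frac1{2\mu R_2}=1$. Setting each quantity equal to zero gives the endpoints of $I_y$, and so the formula for $\ell$. Adding them gives $d_1+d_2=(1+o(1))(\delta+|y|^2)$ on $I_y$. By \eqref{dual}, in $\Omega_\delta$ we have
$$
H\Big(\nabla\frac{d_2}{d_1+d_2}\Big)=\frac{H(d_1\nabla d_2-d_2\nabla d_1)}{(d_1+d_2)^2}\le\frac1{d_1+d_2}.
$$
Since $\chi=1$ near the origin, \eqref{gap} follows.

The first bound in \eqref{zeta} is a consequence of \eqref{gap}, and so is the second in $\NN_\delta(w_0)\setminus\NN_\delta(w)$. In $\Omega_\delta\setminus\NN_\delta(w_0)$ we have $d_1+d_2\ge c$, because this set stays away from the origin, the only common point of $\overline{D_0^1}$ and $\overline{D_0^2}$. In the inclusions $\nabla\zeta_\delta=0$.
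\end{proof}

Let $V_\delta$ be the space of $f\in W_0^{1,p}(\Omega)$ which are constant on each $D^i_\delta$. For $\delta>0$ we define
$$
\RR_\delta=-\int_\Omega A(\nabla v_\delta)\cdot\nabla\zeta_\delta .
$$
If $f\in V_\delta$, then $f-[f]\zeta_\delta$ is an admissible variation for $v_\delta$. Hence
\begin{equation}\label{EL}
\int_\Omega A(\nabla v_\delta)\cdot\nabla f=-\RR_\delta[f]\qquad\text{for all }f\in V_\delta .
\end{equation}

\begin{lemma}\label{flux}
We have $\displaystyle\lim_{\delta\to0}\RR_\delta=-\int_\Omega A(\nabla v_0)\cdot\nabla\zeta_0=\RR_0$.
\end{lemma}

\begin{proof}
The gradients $\nabla\zeta_\delta$ converge a.e.\ to $\nabla\zeta_0$, and they are equi-integrable by \eqref{zeta}. So they converge in $L^1(\Omega)$. The fields $A(\nabla v_\delta)$ are uniformly bounded and converge in measure to $A(\nabla v_0)$. This proves the first equality. For the second, apply the divergence theorem to the bounded field $\zeta_0A(\nabla v_0)$ in $\Omega_0\cap\{|x|>r\}$. The sphere $\{|x|=r\}$ contributes $O(r^{N-1})$, and $\zeta_0$ equals $1$ on $\partial D_0^1$ and $0$ on the rest of $\partial\Omega_0$. Letting $r\to0$, we conclude.
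\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

It remains to find the difference of potential. We set
$$
\eps=\delta\,\Phi_N(\delta)^{\frac1{p-1}} .
$$
Thus $\eps^{p-1}$ equals $\delta^{p-\frac{N+1}2}$, $|\ln\delta|^{-1}$ or $1$ in the three cases of Theorem \ref{main}. In each case $\delta/\eps\to0$.

\begin{proposition}\label{diff}
Let $p\ge(N+1)/2$ and $\kappa=J\gamma_{N,p}$. Then $[u_\delta]/\eps$ converges to the real number $\sigma_*$ such that $\kappa|\sigma_*|^{p-2}\sigma_*=\RR_0$.
\end{proposition}

\begin{proof}
Here $\eps\to0$. We take $w=\eps^{2/5}$ and $\NN=\NN_\delta(w)$. With this choice,
\begin{equation}\label{choice}
\eps/w^2\to0,\qquad|\NN|\le Cw^{N+1}\le Cw^3=o(\eps).
\end{equation}
Moreover $w/\sqrt\delta\to\infty$, and $\ln(w/\sqrt\delta)\sim\frac12|\ln\delta|$ if $p=(N+1)/2$. So, by \eqref{gap} and the substitution $y\mapsto\sqrt\delta\,y$,
\begin{equation}\label{cap}
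J\int_{|y|<w}\ell^{1-p}\,dy\sim J\,\delta^{\frac{N+1}2-p}\int_{|y|<w/\sqrt\delta}\frac{dy}{(1+|y|^2)^{p-1}}\sim\kappa\,\eps^{1-p}.
\end{equation}
By \eqref{EL}, for every $f\in V_\delta$ we have
\begin{equation}\label{expand}
\EE(v_\delta+f)-\EE(v_\delta)=\int_\Omega G(\nabla v_\delta,\nabla f)-\RR_\delta[f].
\end{equation}
Since $\nabla v_\delta$ is uniformly bounded, we may apply \eqref{small} and \eqref{large} with $\xi=\nabla v_\delta$. We fix $\tau\in(0,1)$ and $\sigma\in\R$, and use \eqref{expand} twice.

First let $f=\eps\sigma\zeta_\delta$. Outside $\NN$ we have $|\nabla f|\le C|\sigma|\eps/w^2\to0$. Also, $\int_\Omega|\nabla f|\le C|\sigma|\eps$, by \eqref{zeta} with width $w_0$. So \eqref{small} shows that $\Omega\setminus\NN$ contributes $o(\eps)$ to the integral in \eqref{expand}. In $\NN$, \eqref{gap} and \eqref{cap} give
$$
\int_\NN F(\nabla f)\le(1+o(1))\frac{|\eps\sigma|^p}p\,J\int_{|y|<w}\ell^{1-p}\,dy=\eps\,\frac{\kappa+o(1)}p|\sigma|^p .
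$$
Since $\EE(u_\delta)\le\EE(v_\delta+f)$, from \eqref{large} and \eqref{choice} we obtain
\begin{equation}\label{up}
\frac{\EE(u_\delta)-\EE(v_\delta)}\eps\le(1+\tau)\frac\kappa p|\sigma|^p-\RR_\delta\,\sigma+o(1).
\end{equation}

Now let $f=u_\delta-v_\delta$, and write $[f]=[u_\delta]=\eps\sigma_\delta$. Since $|\partial_sf|\le H(\nabla f)$, H\"older's inequality on $I_y$ gives $|[f]|^p\le\ell(y)^{p-1}\int_{I_y}H(\nabla f)^p\,ds$. Hence
$$
\int_\NN F(\nabla f)\ge\frac{|\eps\sigma_\delta|^p}p\,J\int_{|y|<w}\ell^{1-p}\,dy=\eps\,\frac{\kappa+o(1)}p|\sigma_\delta|^p .
$$
Using $G\ge0$ outside $\NN$, and \eqref{large} and \eqref{choice} in $\NN$, we obtain
\begin{equation}\label{low}
\frac{\EE(u_\delta)-\EE(v_\delta)}\eps\ge(1-\tau)\frac{\kappa+o(1)}p|\sigma_\delta|^p-\RR_\delta\,\sigma_\delta-o(1).
\end{equation}

Since $p>1$ and $\RR_\delta\to\RR_0$, \eqref{up} and \eqref{low} show that $\sigma_\delta$ is bounded. Let $\bar\sigma$ be one of its limit points. Letting $\delta\to0$ along a sequence, and then $\tau\to0$, we find
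$$
\frac\kappa p|\bar\sigma|^p-\RR_0\bar\sigma\le\frac\kappa p|\sigma|^p-\RR_0\sigma\qquad\text{for every }\sigma\in\R .
$$
The right-hand side has the unique minimum point $\sigma_*$, so $\bar\sigma=\sigma_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lip},
$$
\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}^{p-1}=\Phi_N(\delta)\Big(\frac{|[u_\delta]|}\eps+O\Big(\frac\delta\eps\Big)\Big)^{p-1}.
$$
If $p\ge(N+1)/2$, the last factor tends to $|\RR_0|/\kappa$ by Proposition \ref{diff}. If $p<(N+1)/2$, it tends to $|[u_0]|^{p-1}$ by Lemma \ref{conv}. This proves \eqref{asym} and \eqref{Cstar}.

The last assertion needs a proof only for $p<(N+1)/2$. In this range $|y|^{2-2p}$ is locally integrable in $\R^{N-1}$, so $\zeta_0\in V_0$ by Lemma \ref{neck}. In view of Lemma \ref{flux}, \eqref{EL} then holds for $\delta=0$ as well. Hence $\RR_0=0$ if and only if $v_0$ is a critical point of $\EE$ in $\Ad_0$. By convexity this means that $v_0=u_0$, which is equivalent to $[u_0]=0$.
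\end{proof}

\begin{remark}\label{scaling}
Dilate $\Omega$ and the touching inclusions by a factor $\lambda>0$, and replace $\varphi$ with $\varphi(\cdot/\lambda)$. Then $\QQ$ and $[u_0]$ do not change, while $\mu^{(N-1)/2}\RR_0$ is multiplied by $\lambda^{\frac{N+1}2-p}$. Suppose that $p<(N+1)/2$ and $[u_0]\ne0$; an example is given in \cite[Proposition 1.4]{DYZ}. Then the ratio of $C_*$ to $\mu^{(N-1)/2}|\RR_0|$ takes every positive value as $\lambda$ varies. So in this range the constant cannot have the form printed in \cite{CS}, even up to the factors $1\pm\tau$.

For $p\ge(N+1)/2$, the dependence on the anisotropic normal $\nu_H=\nabla H(\nu)$ stated in \cite{CS} appears as follows. Let $\nu$ be the normal to $\{H_0=1\}$ at $\hat P$, so that $\nu_H=\hat P$. Let $\QQ_T$ be the restriction of the form $\nabla^2H_0(\hat P)$ to $\nu^\perp$. The projection $x\mapsto x'$ has Jacobian $\nu_N$ on $\nu^\perp$, and therefore $\sqrt{\det\QQ}/t_0=\sqrt{\det\QQ_T}/(\nu_H\cdot\nu)$.
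\end{remark}

\end{document}
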